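# A short proof that renormalized intersection local times on the line are continuously differentiable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rosen proved that the renormalized $k$-fold self-intersection local time of linear Brownian motion has a jointly continuous spatial gradient. We give a short proof by induction on $k$. The inductive step is one integration by parts with Tanaka's formula, and no moments of intersection local times are computed. The proof also shows that the gradient is Hölder continuous in space of every order less than $1/2$.

## 1. The theorem and its background

Let $W$ be Brownian motion in $\mathbb R$. Let $f\ge0$ be a smooth function supported in $[-1,1]$ with $\int f=1$, and put $f_\varepsilon(v)=\varepsilon^{-1}f(v/\varepsilon)$. Write $\Delta_k(t)=\{0\le t_1\le\dots\le t_k\le t\}$. For $x=(x_2,\dots,x_k)\in\mathbb R^{k-1}$ set

$$
\alpha_{k,\varepsilon}(x;t)=\int_{\Delta_k(t)}\prod_{j=2}^k f_\varepsilon(W_{t_j}-W_{t_{j-1}}-x_j)\,dt_1\cdots dt_k .
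$$

The $k$-fold intersection local time is $\alpha_k=\lim_{\varepsilon\to0}\alpha_{k,\varepsilon}$, with $\alpha_1(t)=t$. Its renormalization is

$$
\gamma_k(x;t)=\sum_{A\subseteq\{2,\dots,k\}}(-1)^{|A|}\Big(\prod_{j\in A}g(x_j)\Big)\,\alpha_{k-|A|}(x_{A^c};t),\qquad g(u)=e^{-|u|}, \tag{1}
$$

where $x_{A^c}$ lists the coordinates $x_j$, $j\notin A$, in their original order.

**Theorem.** *Almost surely, for every $k\ge2$:*

*(a) As $\varepsilon\to0$, $\alpha_{k,\varepsilon}$ converges locally uniformly on $\mathbb R^{k-1}\times\mathbb R_+$ to a jointly continuous function $\alpha_k$.*

*(b) $\gamma_k(x;t)$ is differentiable in $x$, and $\nabla_x\gamma_k(x;t)$ is jointly continuous in $(x,t)$.*

*(c) For every $\beta<1/2$, $\nabla_x\gamma_k(x;t)$ is $\beta$-Hölder in $x$, uniformly on compact subsets of $\mathbb R^{k-1}\times\mathbb R_+$.*

### Previous work

Parts (a) and (b) are the main theorem of Rosen [10]. His is the only proof for general $k$ that I know. It expands all moments at an independent exponential time as sums over orderings of products of Green functions, and tracks the cancellations after differentiation. It then passes to fixed times by a martingale argument and an induction over a class of generalized intersection local times.

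The case $k=2$ was proved earlier by Rosen [9], following work of Rogers and Walsh [7]. For $k=2$, Markowsky [5] proved a Tanaka formula for the derivative, taking its existence from [9]. Hu and Nualart [3] constructed that derivative at $x=0$ by the Clark–Ocone formula. See [2] for references to later work, including work on fractional Brownian motion.

The use of Tanaka formulas to explain renormalization is classical in the plane [8, 12]. Bass and Khoshnevisan [1] combined such formulas with induction on $k$ to prove continuity of renormalized planar intersection local times. I borrow that general strategy.

### What is new

The contribution is the proof, which also gives (c), not stated in [10]. Tanaka's formula directly handles only the last variable $x_k$. To handle all the variables, we prove the theorem with the additional constraint $W_{t_k}\le y$. The constrained quantities satisfy a closed recursion, equation (7) below, which visibly preserves differentiability. The renormalization is then checked for one variable at a time, and comes down to the fact that $e^{-|u|}+2u^-$ is $C^1$. Here and below $u^-=\max(-u,0)$.

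## 2. Standard tools

We use the usual augmented filtration of $W$. Call a random field $F(\theta,t)$, with $\theta\in\mathbb R^d$ and $t\ge0$, **regular** if it is adapted and almost surely has these two properties:

- it is jointly continuous;
- for every $\beta<1/2$ it is $\beta$-Hölder in $\theta$, uniformly for $(\theta,t)$ in compact sets.

No integrability is required. It is clear path by path that regularity is preserved by:

- sums, and multiplication by deterministic locally Lipschitz functions of $\theta$;
- substitutions $\theta=\Lambda(\theta',W_t)$ with $\Lambda$ deterministic and Lipschitz;
- taking a primitive $\int_{-\infty}^yF(\theta,w,t)\,dw$, if $F$ vanishes for all sufficiently negative $w$, locally uniformly in $(\theta,t)$.

We need three classical facts about Brownian local time $L(y,t)=L^y_t$ [6, Ch. VI, §1].

**(L1)** $L$ is regular.

**(L2)** Almost surely, each measure $dL^y_s$ is carried by $\{s:W_s=y\}$, and for all Borel $H\ge0$,
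$$\int_0^\infty H(W_s,s)\,ds=\int_{\mathbb R}\int_0^\infty H(y,s)\,dL_s^y\,dy.$$

**(L3)** For each $y$, $\;d(W_t-y)^+=1_{\{W_t>y\}}\,dW_t+\tfrac12\,dL^y_t$ (Tanaka's formula).

We also use the stochastic Fubini theorem [11]: $\int dz$ and $\int_0^t dW_s$ may be interchanged for a Borel $\otimes$ predictable integrand that is almost surely bounded, with bounded support, on $\mathbb R\times[0,t]$.

The next lemma is standard (compare [4, Ch. 3]). We include the proof for completeness.

**Lemma 1.** *If $F$ is regular, then $M(\theta,t)=\int_0^tF(\theta,s)\,dW_s$ has a regular version. If in addition a partial derivative $\partial_{\theta_j}F$ exists everywhere and is regular, then the same is true of $\partial_{\theta_j}M$.*

*Proof.* Fix $R>0$ and $0<\beta<1/2$. Let $N_t$ be the supremum over $s\le t$ of the $C^\beta([-R,R]^d)$ norm of $F(\cdot,s)$. This process is finite, adapted and nondecreasing. Hence $\tau_n=R\wedge\inf\{t:N_t>n\}$ is a stopping time, and almost surely $\tau_n=R$ for large $n$. By the Burkholder–Davis–Gundy inequality, for $p\ge2$ and $\theta,\theta'\in[-R,R]^d$,

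$$
E\sup_{t\le R}|M(\theta,t\wedge\tau_n)-M(\theta',t\wedge\tau_n)|^p\le c_p\,n^pR^{p/2}\,|\theta-\theta'|^{\beta p}.
$$

For $p>d/\beta$, Kolmogorov's criterion with values in $C[0,R]$ [6, Theorem I.2.1] gives a version of the stopped field that is Hölder in $\theta$ of every order less than $\beta-d/p$. Continuous versions of the same field are indistinguishable. Letting $p,n,R\to\infty$ and $\beta\uparrow1/2$ along sequences therefore gives a regular version of $M$.

Now let $M_j$ be the regular version of $\int_0^t\partial_{\theta_j}F\,dW$. For fixed $\theta,r,t$, stochastic Fubini gives

$$
M(\theta+re_j,t)-M(\theta,t)=\int_0^rM_j(\theta+ve_j,t)\,dv\quad\text{a.s.}
$$

By continuity this holds for all $\theta,r,t$ simultaneously. Thus $\partial_{\theta_j}M=M_j$. ∎

We always use these regular versions.

## 3. Proof of the theorem

### Step 1. Iterated local times

Call a regular field $\varphi(\theta,y,t)$ a **density** if

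$$
\varphi(\theta,y,t)=\int_0^t\psi(\theta,y,s)\,dL^y_s
$$

for some jointly continuous random field $\psi$. For example, $L$ is a density. The total variation of $\varphi(\theta,y,\cdot)$ on $[0,T]$ is locally bounded in $(\theta,y)$. By (L2), the measure $d_s\varphi(\theta,y,s)$ is carried by $\{s:W_s=y\}$. In particular,

$$
\varphi(\theta,y,t)=0\quad\text{if } |y|>W^*_t:=\max_{s\le t}|W_s|. \tag{2}
$$

For $u\in\mathbb R$ define

$$
K_u\varphi(\theta,y,t)=\int_0^t\varphi(\theta,y-u,s)\,dL_s^y .
$$

This is again a density, with parameter $(\theta,u)$. Only its regularity needs checking. Put $U=\varphi(\theta,y-u,\cdot)$ and $V=L^y$, and let $\tilde U,\tilde V$ correspond to another value of $(\theta,u,y)$. Integrating $\int\tilde U\,d(V-\tilde V)$ by parts gives, in the supremum norm on $[0,T]$,

$$
\Big\|\int_0^\cdot U\,dV-\int_0^\cdot\tilde U\,d\tilde V\Big\|\le V_T\,\|U-\tilde U\|+2\operatorname{Var}_{[0,T]}(\tilde U)\,\|V-\tilde V\| .
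$$

So $K_u\varphi$ inherits the Hölder bounds of $\varphi$ and $L$. It is also adapted and continuous in $t$, hence regular.

We may therefore define densities $a_k(x,y,t)$ and $\rho_k(x,y,t)$ by $a_1=\rho_1=L$ and

$$
a_k=K_{x_k}\cdots K_{x_2}L,\qquad
\rho_k=\big(K_{x_k}-g(x_k)\big)\cdots\big(K_{x_2}-g(x_2)\big)L .
$$

In the coordinates $z_1,\dots,z_k$ given by $y=z_k$ and $x_j=z_j-z_{j-1}$, which preserve Lebesgue measure,

$$
a_k(x,y,t)=\int_{\Delta_k(t)}dL^{z_1}_{t_1}\cdots dL^{z_k}_{t_k}.
$$

Applying (L2) to each of the $k$ time variables in $\alpha_{k,\varepsilon}$ thus gives

$$
\alpha_{k,\varepsilon}(x;t)=\int_{\mathbb R^{k-1}}\Big(\int_{\mathbb R}a_k(x+\varepsilon v,y,t)\,dy\Big)\prod_{j=2}^kf(v_j)\,dv. \tag{3}
$$

By (2), the function $\int a_k(x,y,t)\,dy$ is jointly continuous in $(x,t)$. By (3), $\alpha_{k,\varepsilon}$ is a mollification of it, and so converges to it locally uniformly. This proves (a), with $\alpha_k=\int a_k\,dy$.

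Expanding the product that defines $\rho_k$, and using $\int L^y_t\,dy=t$, we see that (1) becomes

$$
\gamma_k(x;t)=\int_{\mathbb R}\rho_k(x,y,t)\,dy. \tag{4}
$$

### Step 2. The key identity

We suppress the parameter $\theta$ in this step.

**Lemma 2.** *Let $\varphi$ be a density and $\Phi(y,t)=\int_{-\infty}^y\varphi(z,t)\,dz$. Almost surely, for all values of the variables,*

$$
\begin{aligned}
\frac12\int_{-\infty}^yK_u\varphi(z,t)\,dz
={}&\int_{-\infty}^{W_t}\Phi\big((y\wedge w)-u,t\big)\,dw\\
&-\int_0^t\Phi\big((y\wedge W_s)-u,s\big)\,dW_s-u^-\,\Phi(y-u,t).
\end{aligned}\tag{5}
$$

*Proof.* Fix $z$ and $u$, and let $U_t=\varphi(z-u,t)$. This is a continuous adapted process of finite variation with $U_0=0$. The product rule and (L3) give

$$
U_t\,(W_t-z)^+=\int_0^t(W_s-z)^+\,dU_s+\int_0^tU_s1_{\{W_s>z\}}\,dW_s+\frac12\int_0^tU_s\,dL^z_s .
$$

The measure $dU_s$ is carried by $\{s:W_s=z-u\}$, where $(W_s-z)^+=u^-$. So the first integral equals $u^-U_t$, and

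$$
\tfrac12K_u\varphi(z,t)=\varphi(z-u,t)(W_t-z)^+-\int_0^t\varphi(z-u,s)1_{\{z<W_s\}}\,dW_s-u^-\varphi(z-u,t). \tag{6}
$$

Integrate (6) over $z\le y$. In the first term on the right, write $(W_t-z)^+=\int_{-\infty}^{W_t}1_{\{z<w\}}\,dw$ and use Fubini's theorem. In the second, use stochastic Fubini. Both are justified by continuity of $\varphi$ and (2).

This proves (5) almost surely for fixed $(\theta,u,y,t)$. Both sides are continuous, the Itô integral by Lemma 1, so (5) holds for all values simultaneously. ∎

### Step 3. Induction

Consider the regular fields

$$
G_k(x,y,t)=\int_{-\infty}^y\rho_k(x,z,t)\,dz .
$$

**Claim.** *For every $k\ge1$, the partial derivatives of $G_k$ in $x_2,\dots,x_k$ and in $y$ exist everywhere and are regular.*

For every $k$ we already know that $\partial_yG_k=\rho_k$ is regular. In particular the claim holds for $k=1$.

Assume it for $k$, and write $u=x_{k+1}$. Since $\rho_{k+1}=K_u\rho_k-g(u)\rho_k$, Lemma 2 gives

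$$
\begin{aligned}
G_{k+1}(x,u,y,t)={}&2\int_{-\infty}^{W_t}G_k\big(x,(y\wedge w)-u,t\big)\,dw\\
&-2\int_0^tG_k\big(x,(y\wedge W_s)-u,s\big)\,dW_s\\
&-2u^-\big[G_k(x,y-u,t)-G_k(x,y,t)\big]\\
&-h(u)\,G_k(x,y,t),
\end{aligned}\tag{7}
$$

where $h(u)=g(u)+2u^-$. There is no need to differentiate (7) in $y$. We check that each of its four terms has regular partial derivatives in $x$ and $u$.

*The two integrals.* The field $G_k(x,(y\wedge w)-u,t)$ and its derivatives in $x$ and $u$ are regular, by the induction hypothesis. By (2) they vanish for $w<u-W_t^*$. So the first integral can be differentiated under the integral sign, and its derivatives are regular. Substituting $w=W_t$ preserves regularity, so Lemma 1 gives the same conclusion for the Itô integral.

*The third term.* Its $x$-derivatives are regular by the induction hypothesis. Omitting $x$ and $t$, we have

$$
\partial_u\Big(u^-\big[G_k(y-u)-G_k(y)\big]\Big)=G_k(y)-G_k(y+u^-)-u^-\rho_k(y+u^-).
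$$

For $u<0$ this is the product rule, and for $u>0$ both sides vanish. At $u=0$ both sides again vanish, since the function being differentiated is $O(u^2)$. The right side is regular.

*The fourth term.* We have $h'(u)=-e^{-u}$ for $u>0$ and $h'(u)=e^u-2$ for $u<0$. Both tend to $-1$ at $0$, so $h$ is $C^1$ with Lipschitz derivative. The induction hypothesis now applies to this term too.

This proves the claim.

Finally, fix a path outside the exceptional null set, a time $T$, and a number $y>W_T^*$. By (2) and (4),

$$
\gamma_k(x;t)=G_k(x,y,t)\qquad\text{for all }x\in\mathbb R^{k-1},\ t\le T.
$$

By the claim, the partial derivatives of $\gamma_k$ in $x$ exist, are jointly continuous, and are $\beta$-Hölder in $x$ on compact sets for every $\beta<1/2$. This proves (b) and (c). ∎

## 4. Two remarks

**1. The approximate gradients converge.** Put $g_\varepsilon(u)=\int g(u+\varepsilon v)f(v)\,dv$, which is $f_\varepsilon*g$ when $f$ is even. Define $\gamma_{k,\varepsilon}$ by (1) with $g_\varepsilon$ and $\alpha_{j,\varepsilon}$ in place of $g$ and $\alpha_j$. The factors in each summand of (1) involve disjoint sets of spatial variables, so (3) gives

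$$
\gamma_{k,\varepsilon}(x;t)=\int\gamma_k(x+\varepsilon v;t)\prod_{j=2}^k f(v_j)\,dv.
$$

Hence, almost surely, $\gamma_{k,\varepsilon}\to\gamma_k$ and $\nabla_x\gamma_{k,\varepsilon}\to\nabla_x\gamma_k$ locally uniformly. In [10] this convergence is the route to the theorem, whereas here it is a consequence.

**2. The case $k=2$.** Take $k=1$ and $y$ large in (7), and differentiate in $u$. This gives

$$
\partial_u\gamma_2(u;t)=2\int_0^tL_s^{W_s-u}\,dW_s-2\int_0^t1_{\{W_s\le W_t-u\}}\,ds-h'(u)\,t .
$$

Up to normalization this is the Tanaka formula of [5, 9], so (7) extends that formula to all $k$.
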